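\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathsf{P}}
\newcommand{\G}{\Gamma_{\frac{\gamma}{2}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Twisted and multipoint correlation functions\\ of boundary Liouville theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Liouville conformal field theory on the disk with the potential supported on the boundary, so that correlation functions are moments of Gaussian multiplicative chaos on the circle. Remy and Zhu computed the bulk-boundary correlator of this theory and conjectured a formula for a twisted version of it. We prove their conjecture, allowing also complex twists and the critical value $\gamma=2$. We then add any number of bulk insertions and obtain a geometrically convergent series of Jack polynomials with factorized coefficients. An Abel-summed series gives every correlation function on the disk, with a boundary cosmological constant that need not be piecewise constant. As an application we prove the formula conjectured by Cao, Rosso and Santachiara for the chaos of the Dirichlet free field on a concentric circle.
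\end{abstract}

\tableofcontents

\section{Introduction and main results}

Liouville conformal field theory (LCFT) goes back to Polyakov \cite{Pol}, and the program of computing its correlation functions from symmetry to Belavin, Polyakov and Zamolodchikov (BPZ) \cite{BPZ}. The theory was constructed probabilistically on the sphere in \cite{DKRV} and on the disk in \cite{HRV}, and the structure constant of the sphere was derived in \cite{KRV}. This paper concerns the disk, with no potential in the bulk. A correlation function is then a moment of the integral of a weight against Gaussian multiplicative chaos (GMC) on the circle.

In this setting Remy \cite{Remy} obtained the bulk one-point function, which is the Fyodorov--Bouchaud formula \cite{FB}; a second proof is in \cite{CN}. Remy and Zhu \cite{RZ} obtained the bulk-boundary correlator and the boundary two-point and three-point functions. These results were extended to a nonzero bulk potential in \cite{ARS,ARSZ}. Very recently Guillarmou, Rhodes and Wu \cite{GRW} proved the conformal bootstrap with boundary, which writes higher correlation functions as spectral integrals of structure constants and conformal blocks. In \cite{RZ,ARSZ,GRW} the coupling constant satisfies $\gamma<2$ and the boundary cosmological constant $\mu_B$ is piecewise constant.

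Our aim is to give exact formulas free of these two restrictions. It was conjectured in \cite[Section 1.4.3]{RZ} that the bulk-boundary correlator still has a closed form when $\mu_B$ is replaced by the function $e^{\gamma P\theta/2}$ of the angle. We call $P$ the twist. To our knowledge this was known only for $P=0$ \cite{RZ}, for the bulk weight $\alpha=Q$ \cite{GRSS}, and for positive integer moments, where it is the Morris integral. We prove the conjecture, and then compute the effect of multiplying the weight by an arbitrary analytic factor. This leads to formulas with any number of insertions. All our theorems include $\gamma=2$.

Throughout the paper
\begin{equation}
\gamma\in(0,2],\qquad Q=\frac\gamma2+\frac2\gamma,\qquad g=\frac{\gamma^2}{4},\qquad q=1+g .
\end{equation}
Points of the unit circle $\T$ are written $z=e^{i\theta}$ with $\theta\in[0,2\pi)$. Powers and logarithms are principal branches.

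\subsection{Probabilistic definitions}

\begin{definition}[Free field and GMC on the circle]\label{def:gmc}
Let $(\xi_n)_{n\ge1}$ be independent standard complex Gaussian variables. For $0<r\le 1$ set
\[
X_r(z)=\sum_{n\ge1}\frac{r^n}{\sqrt n}\,(\xi_nz^n+\bar\xi_n\bar z^n).
\]
The random distribution $X=X_1$ has covariance $-2\ln|z-z'|$. For $\gamma<2$ define
\[
M_{\gamma,r}(dz)=\Gamma(1-g)\,e^{\frac\gamma2X_r(z)-\frac{\gamma^2}{8}\E[X_r(z)^2]}\frac{d\theta}{2\pi},\qquad M_\gamma=\lim_{r\uparrow1}M_{\gamma,r},
\]
and define $M_2=\lim_{\gamma\uparrow2}M_\gamma$. Both limits hold weakly in probability.
\end{definition}

We usually write $M$ for $M_\gamma$ and $M(f)$ for $\int f\,dM$. Because of the factor $\Gamma(1-g)$, the measure $M_2$ is a positive constant times the critical chaos \cite{APS,Pow}. The facts on GMC that we need are listed in Section \ref{sec:facts}.

\begin{definition}[Correlation functions]
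For $p\in\mathbb C$ and a weight $f$ with $\Re f>0$, set $Z(f)=\E[M(f)^p]$ whenever this is defined.
\end{definition}

Consider bulk insertions $(z_k,\alpha_k)$ with $|z_k|<1$, and boundary insertions $(s_j,\beta_j)$ at distinct points of $\T$, with real $\alpha_k,\beta_j$. By \cite{HRV,RZ}, their LCFT correlation function is an explicit prefactor times $Z(f)$, where
\begin{equation}\label{eq:f}
f(z)=\mu_B(z)\prod_k|z-z_k|^{-\gamma\alpha_k}\prod_j|z-s_j|^{-\frac{\gamma\beta_j}{2}}
\end{equation}
and $p=\frac2\gamma(Q-\sum_k\alpha_k-\frac12\sum_j\beta_j)$. An insertion at the origin changes $p$ but not $f$, so we treat $p$ as a free parameter.

The twisted bulk-boundary correlator is $Z(w)$ with $p=\frac2\gamma(Q-\alpha-\frac\beta2)$ and
\begin{equation}\label{eq:w}
w(z)=|1-z|^{-\frac{\gamma\beta}{2}}e^{\frac{\gamma P}{2}(\theta-\pi)} .
\end{equation}
It will be convenient to use the variables
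\begin{equation}\label{eq:abc}
a=-\frac\gamma2\Big(\frac\beta2+iP\Big),\qquad b=-\frac\gamma2\Big(\frac\beta2-iP\Big),\qquad c=-gp .
\end{equation}
Since $\arg(1-z)=\frac{\theta-\pi}{2}$, we have $w=w_{a,b}:=(1-z)^a(1-\bar z)^b$. We call the parameters \emph{admissible} if
\begin{equation}\label{eq:adm}
\beta\in(-\infty,Q),\qquad |\Im P|<\frac1\gamma,\qquad \Re p<\frac{4}{\gamma^2}\wedge\frac2\gamma(Q-\beta).
\end{equation}
With $\sigma=a+b$ and $\delta=a-b$, this reads $\sigma\in(-q,\infty)$, $|\Re\delta|<1$ and $g\Re p<1\wedge(q+\sigma)$.

\subsection{Main theorems}

We take one exact formula for GMC as an input.

\begin{theorem}[Bulk one-point function, Remy \cite{Remy}]\label{th:FB}
For $\gamma<2$ and $\Re p<1/g$ one has $Z(1)=\Gamma(1-gp)$.
\end{theorem}

Our first result involves the double gamma function $\G$, recalled in Section \ref{sec:special}.

\begin{theorem}[Twisted bulk-boundary correlator]\label{th:twist}
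Let $\gamma\in(0,2]$, let $\beta,P,p$ be admissible, and write $p=\frac2\gamma(Q-\alpha-\frac\beta2)$. Then $M(w)^p$ is integrable and
\begin{equation}\label{eq:twist}
Z(w)=\Gamma\Big(1-\frac{\gamma^2p}{4}\Big)\,
\frac{\G(\alpha-\frac\beta2)\,\G(\alpha+\frac\beta2)\,\G(Q-\frac\beta2-iP)\,\G(Q-\frac\beta2+iP)}
{\G(Q)\,\G(Q-\beta)\,\G(\alpha-iP)\,\G(\alpha+iP)} .
\end{equation}
\end{theorem}

For $\gamma<2$ and real $\alpha,P$, multiplying both sides by $e^{\pi\gamma Pp/2}\Gamma(1-g)^{-p}$ gives exactly the conjecture of \cite{RZ}, on its whole range. Setting also $P=0$ gives \cite[Theorem 1.7]{RZ}.

The next statements use partitions. We write $(i,j)\in\lambda$ when $1\le j\le\lambda_i$, and $\lambda'$ for the conjugate partition. Set
\begin{gather*}
[x]_\lambda=\prod_{(i,j)\in\lambda}\big(x+j-1+g(i-1)\big),\\
h_\lambda=\prod_{(i,j)\in\lambda}\big(\lambda_i-j-g(\lambda'_j-i+1)\big),\qquad
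h'_\lambda=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+1-g(\lambda'_j-i)\big),\\
N_{\lambda\mu}(a)=\prod_{(i,j)\in\lambda}\big(\lambda_i-j-g(\mu'_j-i+1)-a\big)
\prod_{(i,j)\in\mu}\big(\mu_i-j+1-g(\lambda'_j-i)+a\big),
\end{gather*}
and
\begin{equation}\label{eq:K}
K_{\lambda\mu}=\frac{[c]_\lambda\,[q+a+b+c]_\mu}{[q+b+c]_\lambda\,[q+a+c]_\mu}\,N_{\lambda\mu}(a).
\end{equation}
Let $\J_\lambda$ be the monic Jack symmetric function of \cite[VI.10]{Mac} with parameter $-1/g$. For a sequence $x=(x_n)_{n\ge1}$, we denote by $\J_\lambda(x)$ its value when the $n$-th power sum equals $x_n$ for every $n$.

\begin{theorem}[Twisted correlator in an analytic potential]\label{th:pot}
Let $\gamma\in(0,2]$ and let $\beta,P,p$ be admissible, with $P$ real. Let
\begin{equation}\label{eq:V}
V(z)=-g\sum_{n\ge1}\frac{x_nz^n+y_n\bar z^n}{n},
\end{equation}
where $|x_n|+|y_n|=O(\rho^n)$ for some $\rho\in(0,1)$, and assume $|\Im V|<\frac\pi2$ on $\T$. Then
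\begin{equation}\label{eq:pot}
Z(we^V)=Z(w)\,e^{-(q+a+b)\sum_{n}x_n/n}\sum_{m,n\ge0}S_{m,n},\qquad
S_{m,n}=\sum_{|\mu|=m,\ |\lambda|=n}K_{\lambda\mu}\frac{\J_\mu(x)\J_\lambda(y)}{h'_\mu h'_\lambda},
\end{equation}
and $S_{m,n}=O(\rho_1^{m+n})$ for every $\rho_1>\rho$.
\end{theorem}

Individual terms of $S_{m,n}$ may have poles at rational $g$. We will show that these cancel. At such $g$, $S_{m,n}$ means the limit in $g$ with $p,a,b,x,y$ fixed, and the same convention applies to the inner sum in \eqref{eq:all} below. The choice $y_n=\bar x_n=-\frac2\gamma\sum_k\alpha_kz_k^n$ gives $e^V=\prod_k|z-z_k|^{-\gamma\alpha_k}$. Thus \eqref{eq:pot} computes the correlation function of one twisted boundary insertion and any number of bulk insertions, at arbitrary positions.

\begin{theorem}[General correlation functions]\label{th:all}
Let $\gamma\in(0,2]$ and let $f$ be given by \eqref{eq:f}, where all $\beta_j<Q$ and $\mu_B$ is a bounded Borel function with $\inf\Re\mu_B>0$. Define $V_0,x_n,y_n$ by writing the Fourier series of $\ln f$ as $V_0$ plus the right side of \eqref{eq:V}. Then for $\Re p<\frac4{\gamma^2}\wedge\min_j\frac2\gamma(Q-\beta_j)$,
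\begin{equation}\label{eq:all}
Z(f)=\Gamma(1-gp)\,e^{pV_0}\,\lim_{r\uparrow1}\sum_{n\ge0}r^{2n}\sum_{|\lambda|=n}
\frac{[-gp]_\lambda}{[q-gp]_\lambda}\,\frac{h_\lambda}{h'_\lambda}\,\J_\lambda(x)\J_\lambda(y).
\end{equation}
The series over $n$ converges absolutely for $r<1$. If $\ln f$ is real analytic, it also does so for $r=1$.
\end{theorem}

\subsection{Discussion and perspectives}

\subsubsection{Link with earlier work}

For a positive integer $p$ and small $g$, $Z(f)$ is a $p$-fold Coulomb gas integral. Theorem \ref{th:pot} is then a form of the integral of Alba, Fateev, Litvinov and Tarnopolsky (AFLT) \cite{AFLT,ARW}, which we use in the proof. Likewise Theorem \ref{th:all} becomes the Gessel-type expansion of the circular $\beta$-ensemble \cite{Gor}, taken at negative $\beta$. Our results state that these identities hold for the complex moments of GMC. This does not follow from the integer case, since only finitely many positive integer moments are finite. Continuations in $p$ of this kind were used without proof in \cite{CRS,FLD}.

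For $\gamma<2$ and positive piecewise constant $\mu_B$, the multipoint functions also fall within the bootstrap of \cite{GRW}. There Theorems \ref{th:pot} and \ref{th:all} give a different expression, with explicit coefficients and no spectral integral. The twist, a general $\mu_B$ and the value $\gamma=2$ are outside the setting of \cite{GRW}. A complementary description of $M$, through its Verblunsky coefficients, is given in \cite{CN}.

\subsubsection{Laws for GMC on the circle}

\begin{corollary}\label{cor:law}
Let $\gamma\in(0,2]$, $\beta<Q$ and $P\in\mathbb R$. Then $M(w)$ has the law of $\mathbf e^{-g}e^{S}$. Here $\mathbf e$ is exponential of mean one, and $S\ge0$ is an independent infinitely divisible variable with
\[
\ln\E[e^{pS}]=\int_0^\infty(e^{gpt}-1)\frac{|1-e^{-at}|^2}{(e^t-1)(e^{gt}-1)}\frac{dt}{t},\qquad \Re p\le0 .
\]
\end{corollary}

\begin{proof}
The density multiplying $e^{gpt}-1$ is nonnegative, is $O(1/t)$ at $0$, and decays exponentially because $2\Re a>-q$. Hence $S$ exists. Now use $b=\bar a$ together with \eqref{eq:goal} and \eqref{eq:Phiint} below, for imaginary $p$.
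\end{proof}

For $P=0$ this is the law conjectured by Ostrovsky \cite{Ost}, established for $\gamma<2$ in \cite{RZ}.

For the second application fix $u\in(-1,1)$, and let $X^u$ be obtained from $X$ by replacing $\xi_n$ with $\sqrt{1-u^n}\,\xi_n$. Its covariance is $2\ln(|1-uz\bar z'|/|z-z'|)$. For $u>0$ it is the Dirichlet free field of the unit disk on the circle of radius $\sqrt u$, minus its average there. The law of $X^u$ is absolutely continuous with respect to that of $X$, so we may evaluate the functional $M_\gamma$ at $X^u$. Call the result $M^u$. For $\gamma<2$ it equals $(1-u)^g\Gamma(1-g)$ times the chaos of $X^u$ normalized to have mean total mass one.

\begin{corollary}\label{cor:dir}
For $\gamma\in(0,2]$, $u\in(-1,1)$ and $\Re p<1/g$,
\begin{equation}\label{eq:dir}
\E[M^u(\T)^p]=\Gamma(1-gp)\sum_\lambda u^{|\lambda|}\prod_{(i,j)\in\lambda}\frac{j-1+g(i-1-p)}{j+g(i-p)} .
\end{equation}
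\end{corollary}

This is the formula conjectured by Cao, Rosso and Santachiara \cite[(15)--(16)]{CRS}, stated for the continuum measure.

\subsubsection{Remaining questions}

Our arguments do not treat a nonzero bulk potential. We also do not determine when the Abel limit in \eqref{eq:all} is an ordinary sum. In particular, for three boundary insertions \eqref{eq:all} gives a series for the quantity of \cite[Theorem 1.8]{RZ}, but not a new proof of its integral formula.

\subsection{Outline of the proof}

\begin{itemize}
\item \textbf{Ward identity.} One integration by parts gives an identity for $Z(f)$ for each vector field on $\T$ that vanishes at the boundary insertion. It is the GMC form of the loop equations of matrix models. For Ward identities in boundary LCFT see \cite{GRW}.

\item \textbf{BPZ equation and shift equations.} A particular vector field shows that $Z(w(1-tz)^\kappa)$ solves a hypergeometric equation in $t$ when $\kappa\in\{1,g\}$. Up to a change of coordinates and the twist, this is the observable of \cite{RZ}, and for Selberg integrals the equation is in \cite{Kan}. The use of two incommensurate shifts follows \cite{KRV,RZ}. The new step is to start the degenerate insertion at the bulk point $t=0$, where the solution is regular. Moving it to $t=1$ changes the twist, so the argument closes only within the twisted family. In return it needs no operator product expansion and no reflection coefficient.

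\item \textbf{Taylor coefficients.} The vector fields $z^n-1$ give a linear system for the Taylor coefficients of $V\mapsto Z(we^V)$. Its solution is generically unique up to scale, and so is rational in the parameters. We identify it at negative $g$ and integer $p$ by the AFLT integral. The use of such constraints to determine Jack averages is familiar for $\beta$-ensembles, see for instance \cite{BKS}.

\item \textbf{Summation.} The Girsanov theorem extends $Z(we^V)$ to an entire function of $V$. This gives convergence without any estimate on Jack polynomials.
\end{itemize}

Section \ref{sec:twist} proves Theorem \ref{th:twist}, and Section \ref{sec:multi} proves the remaining results. Both use the identities derived in Section \ref{sec:ward}. The appendix contains the background material.

\section{The twisted bulk-boundary correlator}\label{sec:twist}

Write $\Gamma_*(x)=\G(Q+\frac{2x}{\gamma})$ and
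\[
\Phi(a,b,c)=\frac{\Gamma_*(a)\Gamma_*(b)\Gamma_*(c)\Gamma_*(a+b+c)}{\Gamma_*(0)\Gamma_*(a+b)\Gamma_*(a+c)\Gamma_*(b+c)} .
\]
In the variables \eqref{eq:abc}, the formula to be proved is
\begin{equation}\label{eq:goal}
Z(w_{a,b})=\Gamma(1+c)\,\Phi(a,b,c).
\end{equation}
For admissible parameters $\Re c>-1$, and the four arguments in the numerator of $\Phi$ have real part larger than $-q$. Hence for fixed $\sigma=a+b$ the right side of \eqref{eq:goal} is holomorphic in $(\delta,p)$. For $\gamma<2$ so is the left side, by Proposition \ref{pr:facts}(iii) and Lemma \ref{lem:dom}.

For $\kappa\in\{1,g\}$ we put $\kappa'=g/\kappa$, so that $\kappa+\kappa'=q$.

\begin{proposition}[Shift equations]\label{pr:shift}
Let $\gamma<2$, $\kappa\in\{1,g\}$ and $p<0$. Let $a,b$ be real, with $a+b>-q$ and $-1<a-b<1-\kappa$. Then
\begin{equation}\label{eq:shift}
Z(w_{a+\kappa,b})=\frac{\Gamma(\frac{q+a+b}{\kappa'})\,\Gamma(\frac{q+a+c}{\kappa'})}{\Gamma(\frac{q+a}{\kappa'})\,\Gamma(\frac{q+a+b+c}{\kappa'})}\,Z(w_{a,b}).
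\end{equation}
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{th:twist}]
\textbf{Step 1.} Let $g$ be irrational and $p<0$. For real admissible $a,b$ the right side of \eqref{eq:goal} is positive. Let $R(a,b)$ be the left side divided by the right side. By \eqref{eq:Gshift}, $\Phi$ satisfies the same equations \eqref{eq:shift} as $Z$. So $R(a+\kappa,b)=R(a,b)$ whenever both points are admissible.

Fix $b\in(0,1)$. Then $R(\cdot,b)$ is defined and continuous on $(b-1,b+1)$, an interval of length $2>q$. Take any subinterval $[x,x+q)$. The map sending $a$ to $a+g$ if $a<x+1$, and to $a-1$ otherwise, preserves this subinterval and the value of $R$. It is the rotation by $g$ of $\mathbb R/q\mathbb Z$, whose orbits are dense. Hence $R(\cdot,b)$ is constant on every such subinterval, and therefore on $(b-1,b+1)$.

We compute the constant at $a=0$. The function $t\mapsto Z((1-t\bar z)^b)$ is holomorphic on the open unit disk. It depends only on $|t|$, because the law of $M$ is rotation invariant, and so it is constant. Letting $t\uparrow1$ and using Lemma \ref{lem:dom} and Theorem \ref{th:FB}, we get $Z(w_{0,b})=\Gamma(1+c)$. As $\Phi(0,b,c)=1$, the constant is $1$.

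\textbf{Step 2.} Keep $g$ irrational. For $\sigma\in(0,2)$, Step 1 proves \eqref{eq:goal} for $p<0$ and small real $\delta$. By holomorphy it holds for all admissible $(\delta,p)$. Next, the shift with $\kappa=1$ sends $(\sigma,\delta)$ to $(\sigma+1,\delta+1)$, and is available for all $\sigma>-q$ and $\delta\in(-1,0)$. By holomorphy again, \eqref{eq:goal} holds at $\sigma$ for all admissible $(\delta,p)$ if and only if it does so at $\sigma+1$. It therefore holds for every $\sigma>-q$.

\textbf{Step 3.} Let $\gamma\in(0,2]$ be arbitrary and fix admissible $a,b,p$. Choose $\gamma_n\uparrow\gamma$ with $\gamma_n^2$ irrational. Choose $\eta>0$ and $p_1>\Re p\vee0$ with $gp_1<1\wedge(q+\sigma-\eta)$. These strict inequalities also hold at $\gamma_n$ for large $n$, and we discard the other $n$. The right side of \eqref{eq:goal} is continuous in $\gamma$, so Step 2 gives
\begin{equation}\label{eq:UI}
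\sup_n\E\big[M_{\gamma_n}(|1-z|^{\sigma-\eta})^{p_1}\big]<\infty,\qquad
\sup_n\E\big[M_{\gamma_n}(|1-z|^{\sigma})^{-k}\big]<\infty\quad\text{for all }k>0 .
\end{equation}
By Proposition \ref{pr:facts}(ii) and Fatou's lemma, the first bound also holds for $M_\gamma$. Thus the contribution of $\{|1-z|<\epsilon\}$ to $M_{\gamma_n}(|w|)$ or to $M_\gamma(|w|)$ has $p_1$-th moment $O(\epsilon^{\eta p_1})$, uniformly in $n$. Since $w$ is continuous away from $1$, it follows that $M_{\gamma_n}(w)\to M_\gamma(w)$ in probability.

The weight $w$ takes values in a closed sector of opening less than $\pi$. Hence $|M_{\gamma_n}(w)|$ is comparable to $M_{\gamma_n}(|1-z|^\sigma)$, with deterministic constants. By \eqref{eq:UI} the $p$-th powers are uniformly integrable, and we may pass to the limit in \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:shift}]
Put $f_t=w_{a,b}\,(1-tz)^\kappa$ and $G_\kappa(t)=Z(f_t)$. For $t\in[0,1]$ the number $1-tz$ is a convex combination of $1$ and $1-z$, so its argument lies between $0$ and $\arg(1-z)$. Therefore
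\[
|\arg f_t|\le\frac\pi2\max(|\delta|,|\delta+\kappa|)<\frac\pi2 .
\]
By Lemma \ref{lem:dom}, $G_\kappa$ is continuous on $[0,1]$ and holomorphic in a neighborhood of $[0,1)$. By Proposition \ref{pr:BPZ} it solves, near $0$, the hypergeometric equation with
\begin{equation}\label{eq:ABC}
A=\frac{c}{\kappa'},\qquad B=-\frac{b}{\kappa'},\qquad C=\frac{q+a+c}{\kappa'} .
\end{equation}
Here $c>0$ and $a>-\frac{q+1}{2}>-q$, so $C>0$. The equation then determines all Taylor coefficients at $0$ from the first one, and $G_\kappa(t)=Z(w_{a,b})\,{}_2F_1(A,B;C;t)$ on $[0,1)$. Since $C-A-B=(q+a+b)/\kappa'>0$, Gauss's formula gives
\[
Z(w_{a+\kappa,b})=G_\kappa(1)=Z(w_{a,b})\,\frac{\Gamma(C)\Gamma(C-A-B)}{\Gamma(C-A)\Gamma(C-B)},
\]
which is \eqref{eq:shift}.
\end{proof}

Theorem \ref{th:twist} shows in particular that the moment bound of Proposition \ref{pr:facts}(iii) holds for $\gamma=2$. We use this freely from now on.

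\section{The multipoint functions}\label{sec:multi}

In this section the twist is real, so $b=\bar a$ and $w>0$. Let $T_n$, $n\in\mathbb Z\setminus\{0\}$, be indeterminates with $\deg T_n=|n|$, and put $T_0=p$. For a small trigonometric polynomial $V=\sum_{n\ne0}V_nz^n$, the quantity $Z(we^V)$ is holomorphic in the $V_n$. We record its Taylor coefficients in the linear form
\begin{equation}\label{eq:L}
L(T_{n_1}\cdots T_{n_k})=\partial_{V_{n_1}}\cdots\partial_{V_{n_k}}Z(we^V)\big|_{V=0},\qquad L(1)=Z(w).
\end{equation}

To describe $L$, regard $g,p,a,b$ for a moment as independent variables, with $q=1+g$ and $c=-gp$. Set
\[
\omega=-\frac{q+a+b}{g},\qquad B_{\lambda\mu}=\J_\lambda(T_{-1},T_{-2},\dots)\,\J_\mu(T_1+\omega,T_2+\omega,\dots).
\]
The $B_{\lambda\mu}$ with $|\lambda|+|\mu|\le d$ are a basis, over the ring $\mathbb Q(g)[a,b]$, of the polynomials in the $T_n$ of degree at most $d$. We can therefore define a linear form $\ell$ with values in $\mathbb Q(g,p,a,b)$ by
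\begin{equation}\label{eq:ell}
\ell(B_{\lambda\mu})=\frac{K_{\lambda\mu}}{h_\lambda h_\mu} .
\end{equation}

\begin{proposition}[Taylor coefficients]\label{pr:taylor}
Let $\gamma\in(0,2]$ and let the parameters be admissible, with $P$ real. For every monomial $F$ in the $T_n$, the rational function $\ell(F)$ is regular at $(g,p,a,b)$, and $L(F)=Z(w)\,\ell(F)$.
\end{proposition}

\subsection{Solving the Ward identities}

For $n\ge1$ define
\begin{equation}\label{eq:W}
W_nF=\Big[(nq+a+c)T_n+(a+b)\sum_{k=1}^{n-1}T_k+bp-g\sum_{k=1}^{n-1}T_kT_{n-k}\Big]F+\sum_{m\ne0}m(T_{m+n}-T_m)\frac{\partial F}{\partial T_m}.
\end{equation}
Define $W_{-n}$ by exchanging $a$ with $b$, and each $T_k$ with $T_{-k}$, in this formula. Note that $\deg W_nF\le|n|+\deg F$. A linear form on the polynomials of degree at most $d$ will be called \emph{invariant} if it vanishes on $W_nF$ whenever $n\neq0$ and $|n|+\deg F\le d$. Proposition \ref{pr:vir} shows that $L$ is invariant for every $d$.

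\begin{lemma}[Uniqueness]\label{lem:uniq}
Fix $d\ge1$. There are polynomials $\Delta$ and $\Delta_F$ in $\mathbb Q[g,p,a,b]$, indexed by the monomials $F$ of degree at most $d$, with the following properties. At any value of the parameters, every invariant form $\Lambda$ satisfies $\Delta\,\Lambda(F)=\Delta_F\,\Lambda(1)$. Moreover $\Delta(g,p,a,a)$ is monic in $a$.
\end{lemma}

\begin{proof}
For each monomial $F\ne1$ of degree at most $d$, choose a factorization $F=T_n\tilde F$ and write the equation $\Lambda(W_n\tilde F)=0$. This is a square linear system for the numbers $\Lambda(F)$, $F\ne1$. Its coefficients are polynomials in the parameters and its right side is proportional to $\Lambda(1)$. Let $\Delta$ be its determinant. Cramer's rule provides the $\Delta_F$.

When $b=a$ the matrix is affine in $a$. By \eqref{eq:W}, the coefficient of $a$ in $W_n\tilde F$ is $F$ plus terms of lower degree. If we order the monomials by degree, the coefficient of $a$ in the matrix is thus unitriangular. Hence the determinant is monic in $a$.
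\end{proof}

\begin{lemma}[A solution at negative $g$]\label{lem:selberg}
Let $p=k\ge d$ be an integer. Let $g,a,b$ be real with $g<-1$, $a+b>0$ and $a_0:=g(k-1)-b>d-g$. Then $\ell$ is an invariant form on the polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the expectation under the probability measure on $(0,1)^k$ proportional to
\[
\Omega(t)\prod_i\frac{dt_i}{t_i},\qquad \Omega(t)=\prod_it_i^{a_0}(1-t_i)^{a+b}\prod_{i<j}|t_i-t_j|^{-2g},
\]
where we substitute $T_n=\sum_it_i^n$. One has
\[
t_i\partial_{t_i}\ln\Omega=\frac{at_i+b}{t_i-1}-g\sum_{j\ne i}\frac{t_i+t_j}{t_i-t_j}.
\]
For $n\ge1$, symmetrization in $i,j$ gives
\[
\sum_{i\ne j}(t_i^n-1)\frac{t_i+t_j}{t_i-t_j}=(k-n)T_n+\sum_{l=1}^{n-1}T_lT_{n-l}.
\]
It follows that $\sum_it_i\partial_{t_i}[(t_i^n-1)F\,\Omega]=(W_nF)\,\Omega$. For $n\le-1$ the same computation in the variables $1/t_i$ gives $-(W_nF)\,\Omega$. If $|n|+\deg F\le d$, the expression in brackets vanishes at $t_i=0$ and $t_i=1$. Hence $\Lambda$ is invariant.

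It remains to check that $\Lambda(B_{\lambda\mu})$ is given by \eqref{eq:ell} for $|\lambda|+|\mu|\le d$. This is the Nekrasov form of the AFLT integral \cite{AFLT}, and we derive it in our normalization. Apply Theorem \ref{th:AFLT} with $\vartheta=-g$, $A=a_0-d$, $B=1+a+b$ and $\nu_i=d-\lambda_{k+1-i}$. Use \eqref{eq:compl}, replace $i$ by $k+1-i$, and divide by the case $\lambda=\mu=\emptyset$. Write $(x)_n=\Gamma(x+n)/\Gamma(x)$ for $n\in\mathbb Z$, and $e_l=1+a-gl$. With \eqref{eq:spec} the result is
\begin{equation}\label{eq:rows}
\Lambda(B_{\lambda\mu})=\frac{[c]_\lambda[q+a+b+c]_\mu}{h_\lambda h_\mu}
\prod_{i=1}^k\frac{(g(k-i)-b)_{-\lambda_i}}{(e_{i-k-1})_{-\lambda_i}}
\prod_{i,j=1}^k\frac{(e_{i-j-1})_{\mu_j-\lambda_i}}{(e_{i-j})_{\mu_j-\lambda_i}} .
\end{equation}
The numerators in the first product multiply to $(-1)^{|\lambda|}/[q+b+c]_\lambda$.

To treat the rest, put $\lambda_0=\mu_0=\infty$. A box $(j,l)$ of $\mu$ has $\lambda'_l=i$ exactly when $\lambda_{i+1}<l\le\lambda_i$. For fixed $i,j$, the product of $\mu_j-l+e_{i-j}$ over these boxes equals $(e_{i-j})_{(\mu_j-\lambda_{i+1})\vee0}/(e_{i-j})_{(\mu_j-\lambda_i)\vee0}$. Multiply over $0\le i\le k$ and over $j$, and note that $\prod_j(e_{k-j})_{\mu_j}=[q+a+c]_\mu$. This gives
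\[
\prod_{(j,l)\in\mu}(\mu_j-l+e_{\lambda'_l-j})=[q+a+c]_\mu\prod_{i,j=1}^k\frac{(e_{i-j-1})_{(\mu_j-\lambda_i)\vee0}}{(e_{i-j})_{(\mu_j-\lambda_i)\vee0}} .
\]
Grouping the boxes $(i,l)$ of $\lambda$ by the value $j=\mu'_l$ gives in the same way
\[
\prod_{(i,l)\in\lambda}(l-1-\lambda_i+e_{i-\mu'_l-1})=\prod_{i=1}^k\frac{1}{(e_{i-k-1})_{-\lambda_i}}\prod_{i,j=1}^k\frac{(e_{i-j-1})_{(\mu_j-\lambda_i)\wedge0}}{(e_{i-j})_{(\mu_j-\lambda_i)\wedge0}} .
\]
The two left sides multiply to $(-1)^{|\lambda|}N_{\lambda\mu}(a)$. Hence \eqref{eq:rows} equals $K_{\lambda\mu}/(h_\lambda h_\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:taylor}]
Take $d\ge\deg F\vee1$. By the two lemmas, $\Delta\,\ell(F)=\Delta_F$ at all parameters allowed in Lemma \ref{lem:selberg}. For each integer $p\ge d$ these fill a nonempty open set of $(g,a,b)\in\mathbb R^3$. So $\Delta\,\ell(F)=\Delta_F$ as rational functions, and the reduced denominator of $\ell(F)$ divides $\Delta$.

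By \eqref{eq:ell}, this denominator also divides a polynomial in $g$ times a product of factors $q+a+c+j+gi$ and $q+b+c+j+gi$ with integers $i,j\ge0$. Since $\Delta(g,p,a,a)$ is monic in $a$, the polynomial $\Delta$ has no nonconstant factor depending only on $g$. Thus only factors of the latter two kinds occur. They do not vanish at admissible parameters with $b=\bar a$, because
\[
2\Re(q+a+c)=2\Re(q+b+c)=\Re(q+\sigma+c)+\Re(q+c)>0 .
\]
This proves regularity.

Now fix $\gamma$ and $p$. Since $L$ is invariant, Lemma \ref{lem:uniq} gives $L(F)=Z(w)\ell(F)$ wherever $\Delta(g,p,a,\bar a)\ne0$. The polynomial $\Delta(g,p,\cdot,\cdot)$ is not zero, so this covers a dense subset of the half-plane of admissible $a$. Finally $L(F)$ is a finite linear combination of expectations of products $M(w)^{p-k}\prod_{j=1}^kM(z^{m_j}w)$. These are continuous in $a$ by Lemma \ref{lem:dom}, so the identity holds on the whole half-plane.
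\end{proof}

\subsection{Summing the series}

For $V$ as in \eqref{eq:V} with exponentially decaying coefficients, set
\begin{equation}\label{eq:E}
\mathcal E(V)=\exp\Big(-\sum_{n\ge1}\Big[\sqrt{\tfrac gn}\,(y_n\xi_n+x_n\bar\xi_n)+\tfrac gn\,x_ny_n\Big]\Big).
\end{equation}
As an element of any $L^k$ with $k<\infty$, it depends holomorphically on the sequences $x,y\in\ell^2$. Since $M(w)^p$ lies in $L^{1+\epsilon}$ for some $\epsilon>0$, the expectation $\E[M(w)^p\mathcal E(V)]$ is an entire function of $(x,y)$.

\begin{lemma}\label{lem:gir}
If $|\Im V|<\frac\pi2$ on $\T$, then $Z(we^V)=\E[M(w)^p\mathcal E(V)]$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is real, that is $y=\bar x$. The shift $\xi_n\mapsto\xi_n-\sqrt{g/n}\,x_n$ adds $\frac2\gamma V$ to $X$ and so turns $M$ into $e^VM$. For $\gamma=2$ this follows from the limit defining $M_2$. The density of the shift is $\mathcal E(V)$, so the claim is the Girsanov theorem. In general apply this to $\Re V+\zeta\Im V$ with $\zeta$ real. Both sides are holomorphic in a strip $|\Im\zeta|<1+\epsilon$, and we take $\zeta=i$.
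\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pot}]
Let $V_{s,t}$ be obtained from $V$ by replacing $x_n$ with $s^nx_n$ and $y_n$ with $t^ny_n$. The function
\[
\Psi(s,t)=e^{(q+a+b)\sum_ns^nx_n/n}\;\E[M(w)^p\mathcal E(V_{s,t})]
\]
is holomorphic for $|s|,|t|<1/\rho$. Its coefficient of $s^mt^n$ involves only finitely many $x_k,y_k$, so to compute it we may assume that $V$ is a trigonometric polynomial. Apply Lemma \ref{lem:gir} for small $s,t$, then \eqref{eq:L}, and recall that $q+a+b=-g\omega$. The coefficient is $L(F_{m,n})$, where $F_{m,n}$ is the coefficient of $s^mt^n$ in
\begin{equation}\label{eq:gen}
\exp\Big(-g\sum_{k\ge1}\frac{s^kx_k(T_k+\omega)+t^ky_kT_{-k}}{k}\Big).
\end{equation}
By Proposition \ref{pr:taylor} it equals $Z(w)\ell(F_{m,n})$, and $\ell(F_{m,n})$ is regular at our parameters. By the Cauchy identity \eqref{eq:cauchy},
\[
F_{m,n}=\sum_{|\mu|=m,\ |\lambda|=n}\frac{h_\lambda h_\mu}{h'_\lambda h'_\mu}\,\J_\mu(x)\J_\lambda(y)\,B_{\lambda\mu}.
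\]
Hence $\ell(F_{m,n})=S_{m,n}$ as rational functions, which proves the cancellation of poles at rational $g$. Thus $\Psi(s,t)=Z(w)\sum S_{m,n}s^mt^n$.

We have $Z(w)\neq0$ by \eqref{eq:goal}, since for real $P$ every argument of $\Gamma_*$ has real part larger than $-q$. Cauchy's estimates now give the bound on $S_{m,n}$, and Lemma \ref{lem:gir} at $s=t=1$ gives \eqref{eq:pot}.
\end{proof}

\subsection{Several boundary insertions}

\begin{proof}[Proof of Theorem \ref{th:all}]
Take $a=b=0$, so that $w=1$. We first show that, for $V$ as in Theorem \ref{th:pot} but with no condition on $\Im V$, and for $|s|,|t|<1/\rho$,
\begin{equation}\label{eq:gessel}
\E[M(\T)^p\mathcal E(V_{s,t})]=\Gamma(1+c)\sum_{n\ge0}(st)^n\sum_{|\lambda|=n}\frac{[c]_\lambda}{[q+c]_\lambda}\frac{h_\lambda}{h'_\lambda}\J_\lambda(x)\J_\lambda(y).
\end{equation}
As above, the Taylor coefficients of the left side are obtained by applying $L=\Gamma(1+c)\ell$ to \eqref{eq:gen} with $\omega$ removed. They are continuous in $g$, so we may assume that $g$ is irrational. By \eqref{eq:cauchy} we then need the numbers
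\[
L_{\lambda\mu}=L\big(\J_\lambda(T_{-1},T_{-2},\dots)\,\J_\mu(T_1,T_2,\dots)\big).
\]
Rotation invariance gives $L(T_{n_1}\cdots T_{n_k})=0$ unless $\sum n_j=0$. So $L_{\lambda\mu}=0$ if $|\lambda|\ne|\mu|$. If $|\lambda|=|\mu|$, the terms of $B_{\lambda\mu}$ that contain $\omega$ do not contribute, and
\[
L_{\lambda\mu}=L(B_{\lambda\mu})=\Gamma(1+c)\,\frac{[c]_\lambda}{[q+c]_\lambda}\,\frac{N_{\lambda\mu}(0)}{h_\lambda h_\mu}.
\]
If moreover $\lambda\ne\mu$, let $i$ be the first index with $\lambda_i>\mu_i$ and let $j=\lambda_i$. Then $\mu'_j=i-1$, and the box $(i,j)$ of $\lambda$ contributes a zero factor to $N_{\lambda\mu}(0)$. Since $N_{\lambda\lambda}(0)=h_\lambda h'_\lambda$, we obtain \eqref{eq:gessel}.

Now let $\ln f_r$ be the Poisson integral of $\ln f$ at radius $r<1$. Its coefficients are $V_0$, $r^nx_n$ and $r^ny_n$, and $x_n,y_n=O(n)$ because $\ln f$ is integrable. Also $|\Im\ln f_r|\le\sup|\arg\mu_B|<\frac\pi2$. By Lemma \ref{lem:gir} and \eqref{eq:gessel}, $Z(f_r)$ equals the right side of \eqref{eq:all} before the limit is taken, and the series converges absolutely. If $\ln f$ is real analytic, this applies directly with $r=1$.

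Finally $f_r\to f$ almost everywhere, and $|f_r|$ is comparable to $\prod_j|1-r\bar s_jz|^{-\gamma\beta_j/2}$ uniformly in $r$. We have $\frac12|z-s_j|\le|1-r\bar s_jz|\le2$, and the $s_j$ are distinct. So Lemma \ref{lem:dom} applies, with $H$ a multiple of $1+\sum_j|z-s_j|^{-\gamma\beta_j/2}$ and $I$ a closed arc avoiding the $s_j$. It gives $Z(f_r)\to Z(f)$.
\end{proof}

\subsection{The Dirichlet free field}

\begin{proof}[Proof of Corollary \ref{cor:dir}]
The density of the law of $X^u$ with respect to that of $X$ is
\[
\Pi_u=\prod_{n\ge1}\frac1{1-u^n}\exp\Big(-\frac{u^n|\xi_n|^2}{1-u^n}\Big)=\prod_{n\ge1}\sum_{k\ge0}u^{nk}\mathsf L_k(|\xi_n|^2),
\]
where the Laguerre polynomials $\mathsf L_k$ are orthonormal for the law of $|\xi_n|^2$. Write $\Pi_u=\sum_Nu^N\pi_N$. Then $\E[\pi_N^2]$ is the number of partitions of $N$, so the product and the series converge in $L^2$ for $|u|<1$. For $\Re p<\frac1{2g}$ we have $M(\T)^p\in L^2$, and hence
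\[
\E[M^u(\T)^p]=\sum_{N\ge0}u^N\,\E[M(\T)^p\pi_N].
\]

Fix $N$ and let $\eta_1,\dots,\eta_N$ be further independent standard complex Gaussians. Put $x_n=-i\sqrt{n/g}\,\eta_n$ and $y_n=-i\sqrt{n/g}\,\bar\eta_n$ for $n\le N$, and $x_n=y_n=0$ for $n>N$. Then
\[
\mathcal E(V_{s,t})=\prod_{n\le N}\exp\big(it^n\bar\eta_n\xi_n+is^n\eta_n\bar\xi_n+(st)^n|\eta_n|^2\big).
\]
For small $s,t$, a Gaussian integral shows that the average of this over $\eta$ is the product of the first $N$ factors of $\Pi_{st}$. So $\pi_N$ is the $\eta$-average of the coefficient of $s^Nt^N$, which is a polynomial in the Gaussian variables.

On the other hand, the $\eta$-average of $\prod_nx_n^{k_n}y_n^{l_n}$ equals $\prod_n\delta_{k_nl_n}k_n!\,(-n/g)^{k_n}$. This is the Jack scalar product of Section \ref{sec:jack}. For $|\lambda|=N$ the average of $\J_\lambda(x)\J_\lambda(y)$ is therefore $h'_\lambda/h_\lambda$. Averaging the coefficient of $s^Nt^N$ in \eqref{eq:gessel}, and using continuity at rational $g$, we find
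\[
\E[M(\T)^p\pi_N]=\Gamma(1+c)\sum_{|\lambda|=N}\frac{[c]_\lambda}{[q+c]_\lambda}.
\]
This proves \eqref{eq:dir} for $\Re p<\frac1{2g}$.

For $\Re p<1/g$, the factor of a box in \eqref{eq:dir} has modulus at most one as soon as $j-1+g(i-1)\ge1$. Only finitely many boxes fail this condition. So the products are bounded, locally uniformly in $p$, and the right side of \eqref{eq:dir} is holomorphic on this half-plane. By Landau's theorem, the Mellin transform of a positive random variable is singular at a finite endpoint of its real interval of convergence. Hence the left side is finite for $\Re p<1/g$, and the identity extends there.
\end{proof}

\section{Proof of the Ward identities and the BPZ equations}\label{sec:ward}

Let $D=z\partial_z=-i\partial_\theta$. For a weight $f$ and bounded functions $\phi$ on $\T$ and $\psi$ on $\T^2$, write
\[
\langle\phi\rangle_1=p\,\E\big[M(f)^{p-1}M(\phi f)\big],\qquad
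\langle\psi\rangle_2=p(p-1)\,\E\Big[M(f)^{p-2}\iint\psi(z,z')f(z)f(z')\,M(dz)M(dz')\Big].
\]
In particular $\langle1\rangle_1=pZ(f)$, and $\langle\phi(z)\rangle_2=(p-1)\langle\phi\rangle_1$.

\subsection{The Ward identity}

\begin{proposition}\label{pr:ward}
Let $\gamma\in(0,2]$ and let $a,b,p$ be admissible. Let $f=w_{a,b}e^V$ with $V$ smooth and $\sup|\Im(\ln w_{a,b}+V)|<\frac\pi2$. For every smooth $v:\T\to\mathbb C$ with $v(1)=0$,
\begin{equation}\label{eq:ward}
\big\langle Dv+v\,D\ln f\big\rangle_1=\frac g2\Big\langle(v(z)-v(z'))\frac{z+z'}{z-z'}\Big\rangle_2 ,
\end{equation}
where $D\ln f=\frac{az+b}{z-1}+DV$.
\end{proposition}

The case $\gamma=2$ uses the moment bound noted at the end of Section \ref{sec:twist}. That section relies only on the case $\gamma<2$.

\begin{proof}
We first prove \eqref{eq:ward} for smooth $f$ with $\Re f>0$. Let $\gamma<2$. The derivative of the covariance of $X_r$ is
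\[
k_r(z,z')=\E[DX_r(z)\,X_r(z')]=\frac{r^2z\bar z'}{1-r^2z\bar z'}-\frac{r^2\bar zz'}{1-r^2\bar zz'} .
\]
This kernel is antisymmetric and bounded by $4/|z-z'|$. As $r\uparrow1$ it converges to $-\frac{z+z'}{z-z'}$, locally uniformly off the diagonal.

Integration by parts on $\T$ gives $M_{\gamma,r}(D(vf))+\frac\gamma2M_{\gamma,r}(vf\,DX_r)=0$. Multiply by $p\,M_{\gamma,r}(f)^{p-1}$, take expectations, and apply Gaussian integration by parts to $DX_r(z)$. Since $k_r(z,z)=0$, only the factor $M_{\gamma,r}(f)^{p-1}$ contributes. After symmetrization we get
\[
\big\langle Dv+v\,D\ln f\big\rangle_1=-\frac g2\big\langle(v(z)-v(z'))\,k_r(z,z')\big\rangle_2,
\]
with $M_{\gamma,r}$ in place of $M$ in both brackets.

The kernel on the right is bounded uniformly in $r$. The measure $M$ has no atoms, so $M\otimes M$ does not charge the diagonal. Hence the random variables inside both expectations converge in probability as $r\uparrow1$. They are bounded by a constant times $M_{\gamma,r}(\T)^{\Re p}$, which is uniformly integrable by Proposition \ref{pr:facts}(i). This proves \eqref{eq:ward} for smooth $f$ and $\gamma<2$.

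The kernel in \eqref{eq:ward} extends continuously to $\T^2$, and by Theorem \ref{th:FB} the variables $M_\gamma(\T)^{\Re p}$ stay uniformly integrable as $\gamma\uparrow2$ if $\Re p<1$. So the identity for smooth $f$ extends to $\gamma=2$.

For $f=w_{a,b}e^V$, let $\ln f_r$ be the Poisson integral of $\ln f$. Then $f_r=(1-rz)^a(1-r\bar z)^be^{V^{(r)}}$, where $V^{(r)}\to V$ in $C^1$. The bound on the argument is preserved, and $\frac12|1-z|\le|1-rz|\le2$. Because $v(1)=0$, the functions $v\,D\ln f_r$ are uniformly bounded. They converge to $v\,D\ln f$ away from $1$. Lemma \ref{lem:dom}, with $H$ a multiple of $1+|1-z|^\sigma$, allows us to let $r\uparrow1$.
\end{proof}

\subsection{The BPZ equation}

\begin{proposition}\label{pr:BPZ}
Let $\gamma<2$, let $a,b,p$ be admissible and let $\kappa\in\{1,g\}$. Near $t=0$ the function $G_\kappa(t)=Z(w_{a,b}(1-tz)^\kappa)$ satisfies
\[
t(1-t)G_\kappa''+\big(C-(A+B+1)t\big)G_\kappa'-AB\,G_\kappa=0,
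\]
with $A,B,C$ given by \eqref{eq:ABC}.
\end{proposition}

\begin{proof}
Take $f=w_{a,b}(1-tz)^\kappa$, and put $U(z)=\frac{tz}{1-tz}$ and $\tau=U(1)=\frac t{1-t}$. Differentiating under the expectation,
\begin{equation}\label{eq:der}
tG_\kappa'=-\kappa\langle U\rangle_1,\qquad t^2G_\kappa''=\kappa(\kappa-1)\langle U^2\rangle_1+\kappa^2\langle U(z)U(z')\rangle_2 .
\end{equation}
Choose $v=U-\tau=\tau\frac{z-1}{1-tz}$. Then $Dv=U+U^2$, and
\begin{gather*}
v\,D\ln f=a(1+\tau)U+b\tau(1+U)-\kappa U(U-\tau),\\
(v(z)-v(z'))\frac{z+z'}{z-z'}=U(z)+U(z')+2U(z)U(z').
\end{gather*}
So \eqref{eq:ward} reads
\[
(1-\kappa)\langle U^2\rangle_1-g\langle U(z)U(z')\rangle_2+\big(q+a+c+\tau(a+b+\kappa)\big)\langle U\rangle_1+bp\tau\,G_\kappa=0 .
\]
Multiply by $-\kappa$. For both $\kappa=1$ and $\kappa=g$, \eqref{eq:der} shows that the first two terms become $\kappa't^2G_\kappa''$. Therefore
\[
\kappa't^2G_\kappa''+\big(q+a+c+\tau(a+b+\kappa)\big)\,tG_\kappa'-\kappa bp\tau\,G_\kappa=0 .
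\]
It remains to multiply by $\frac{1-t}{\kappa't}$ and to use $q-\kappa=\kappa'$ and $\kappa p=-c/\kappa'$.
\end{proof}

\subsection{The constraints on Taylor coefficients}

\begin{proposition}\label{pr:vir}
The form $L$ of \eqref{eq:L} satisfies $L(W_nF)=0$ for all $n\ne0$ and all polynomials $F$.
\end{proposition}

\begin{proof}
Take $f=we^V$ with $V=\sum_{m\neq0}V_mz^m$ a small trigonometric polynomial. Write $Z=Z(f)$ and $\partial_m=\partial_{V_m}$, and let $\partial_0$ be multiplication by $p$. Then
\[
\partial_mZ=\langle z^m\rangle_1,\qquad \partial_k\partial_lZ=\langle z^{k+l}\rangle_1+\langle z^kz'^l\rangle_2 .
\]
Let $n\ge1$ and $v=z^n-1$. We have
\[
v\,\frac{az+b}{z-1}=az^n+(a+b)\sum_{k=1}^{n-1}z^k+b,\qquad
\frac{z^n-z'^n}{2}\,\frac{z+z'}{z-z'}=\frac{z^n+z'^n}{2}+\sum_{k=1}^{n-1}z^kz'^{\,n-k}.
\]
The right side of \eqref{eq:ward} is thus $g(p-n)\partial_nZ+g\sum_{k=1}^{n-1}\partial_k\partial_{n-k}Z$, and the identity becomes
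\[
\Big[(nq+a+c)\partial_n+(a+b)\sum_{k=1}^{n-1}\partial_k+bp-g\sum_{k=1}^{n-1}\partial_k\partial_{n-k}+\sum_{m\ne0}mV_m(\partial_{m+n}-\partial_m)\Big]Z=0 .
\]
Apply the differential operator $F(\partial)$ and set $V=0$. The factor $V_m$ produces $\partial F/\partial T_m$, so we obtain $L(W_nF)=0$. The case of $-n$ follows because $z\mapsto\bar z$ preserves the law of $M$ and exchanges $w_{a,b}$ with $w_{b,a}$.
\end{proof}

\section{Appendix}

\subsection{Useful facts on GMC}\label{sec:facts}

\begin{proposition}\label{pr:facts}
The following statements hold.
\begin{itemize}
\item[(i)] For $\gamma<2$, $M_{\gamma,r}\to M_\gamma$ weakly in probability, $M_\gamma$ has no atoms, and $\sup_r\E[M_{\gamma,r}(\T)^{p}]<\infty$ for real $p<1/g$.
\item[(ii)] For $\gamma\le2$, $M_{\gamma'}\to M_\gamma$ weakly in probability as $\gamma'\uparrow\gamma$. The $M_\gamma$-mass of any arc has finite negative moments of all orders.
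\item[(iii)] For $\gamma<2$, $\sigma>-q$ and real $p$ with $gp<1\wedge(q+\sigma)$, one has $\E[M(|1-z|^\sigma)^{p}]<\infty$.
\end{itemize}
\end{proposition}

These are known results. For (i) and (ii) with $\gamma<2$ see \cite{RV}. Up to normalizing constants, $M_{\gamma,r}(f)$ and $M_{\gamma'}(f)$ are images of $M_\gamma(f)$ under Ornstein--Uhlenbeck semigroups acting on the $\xi_n$. This gives both convergences, and the uniform bound by Jensen's inequality. For (ii) with $\gamma=2$ see \cite{APS,DRSV,Pow}. For (iii) see \cite[Corollary 3.10]{HRV} and \cite[Proposition 5.1 and Section 5.3]{RZ}.

\begin{lemma}[Domination]\label{lem:dom}
Consider a family of weights $f$ with $|\arg f|\le\varphi$ and $\epsilon\mathbf 1_I\le|f|\le H$ almost everywhere. Here $\varphi<\frac\pi2$, $\epsilon>0$, $I$ is an arc, and $\E[M(H)^{p_1}]<\infty$ for some $p_1>\Re p\vee0$. Fix $k\ge0$. Then the variables
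\[
M(f)^{p-k}\int_{\T^k}\psi\,\prod_{j=1}^kf(z_j)\,M(dz_j),\qquad\|\psi\|_\infty\le1,
\]
are dominated by a single integrable variable, locally uniformly in $p$. Consequently $Z(f)$ is continuous under almost everywhere convergence within the family. The same holds for the expectations of these variables if $\psi$ also converges pointwise away from the sets $\{z_j=1\}$. These expectations are holomorphic in $p$, and in any parameter on which $f$ depends holomorphically.
\end{lemma}

\begin{proof}
The measure $A\mapsto\E[M(A)/M(\T)]$ is rotation invariant. So $M$ almost surely does not charge a given Lebesgue null set. We have $\cos\varphi\,M(|f|)\le|M(f)|\le M(|f|)$. The variables are therefore bounded by a constant times $M(H)^{\Re p}+M(I)^{\Re p}$. This is integrable by the assumption on $H$ and Proposition \ref{pr:facts}(ii). The other claims follow from dominated convergence and Morera's theorem.
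\end{proof}

\subsection{The double gamma function}\label{sec:special}

We use the normalization of \cite{RZ}. For $\Re x>0$,
\[
\ln\G(x)=\int_0^\infty\frac{dt}{t}\Big[\frac{e^{-xt}-e^{-Qt/2}}{(1-e^{-\gamma t/2})(1-e^{-2t/\gamma})}-\frac{(Q/2-x)^2}{2}e^{-t}+\frac{x-Q/2}{t}\Big].
\]
The function $1/\G$ is entire, and jointly continuous in $(\gamma,x)$ for $\gamma\in(0,2]$. In terms of $\Gamma_*(x)=\G(Q+\frac{2x}\gamma)$, its two shift equations read
\begin{equation}\label{eq:Gshift}
\frac{\Gamma_*(x)}{\Gamma_*(x+\kappa)}=e^{l_\kappa(x)}\,\Gamma\Big(\frac{q+x}{\kappa'}\Big),\qquad\kappa\in\{1,g\},
\end{equation}
where $l_\kappa$ is affine. The factors $e^{l_\kappa}$ cancel in $\Phi(a+\kappa,b,c)/\Phi(a,b,c)$. Similarly $\ln\Phi$ is a third finite difference of $\ln\Gamma_*$, so the polynomial terms of the integral cancel. When all eight arguments have real part larger than $-q$, this leaves
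\begin{equation}\label{eq:Phiint}
\ln\Phi(a,b,c)=-\int_0^\infty\frac{(1-e^{-at})(1-e^{-bt})(1-e^{-ct})}{(e^t-1)(e^{gt}-1)}\frac{dt}{t}.
\end{equation}

\subsection{Jack polynomials and the AFLT integral}\label{sec:jack}

The following facts are in \cite[VI.10]{Mac}. Give $x_n$ degree $n$. The $\J_\lambda(x)$ with $|\lambda|=n$ form a basis over $\mathbb Q(g)$ of the homogeneous polynomials of degree $n$. Their coefficients have poles only at nonnegative rational $g$. They are orthogonal, with squared norm $h'_\lambda/h_\lambda$, for the bilinear form in which the monomials $\prod_nx_n^{k_n}$ are orthogonal with squared norm $\prod_nk_n!\,(-n/g)^{k_n}$. Moreover
\begin{gather}
\exp\Big(-g\sum_{n\ge1}\frac{x_ny_n}{n}\Big)=\sum_\lambda\frac{h_\lambda}{h'_\lambda}\J_\lambda(x)\J_\lambda(y),\label{eq:cauchy}\\
\J_\lambda(\zeta,\zeta,\dots)=\frac{[-g\zeta]_\lambda}{h_\lambda}.\label{eq:spec}
\end{gather}

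For $t=(t_1,\dots,t_k)$, let $\J_\lambda[t+\zeta]$ be the value at $x_n=\zeta+\sum_it_i^n$, and let $\J_\lambda[\zeta]$ be the left side of \eqref{eq:spec}. If $\lambda$ has at most $k$ parts, $d\ge\lambda_1$ and $\nu_i=d-\lambda_{k+1-i}$, then (see \cite[Section 1]{ARW})
\begin{equation}\label{eq:compl}
\J_\nu[t]=(t_1\cdots t_k)^d\,\J_\lambda[t^{-1}],\qquad\text{and in particular}\quad\J_\nu[k]=\J_\lambda[k].
\end{equation}

\begin{theorem}[AFLT integral, {\cite{AFLT} and \cite[Theorem 1.1]{ARW}}]\label{th:AFLT}
Let $A,B,\vartheta>0$, let the Jack parameter be $1/\vartheta$, and put $\zeta=B/\vartheta-1$. For partitions $\nu,\mu$ with at most $k$ parts,
\begin{multline*}
\int_{[0,1]^k}\J_\nu[t]\,\J_\mu[t+\zeta]\prod_it_i^{A-1}(1-t_i)^{B-1}\prod_{i<j}|t_i-t_j|^{2\vartheta}\,dt\\
=\J_\nu[k]\,\J_\mu[k+\zeta]\prod_{i=1}^k\frac{\Gamma(B+(i-1)\vartheta)\,\Gamma(1+i\vartheta)\,\Gamma(A+(k-i)\vartheta+\nu_i)}{\Gamma(1+\vartheta)\,\Gamma(A+B+(k-i-1)\vartheta+\nu_i)}\\
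\times\prod_{i,j=1}^k\frac{\Gamma(A+B+(2k-i-j-1)\vartheta+\nu_i+\mu_j)}{\Gamma(A+B+(2k-i-j)\vartheta+\nu_i+\mu_j)} .
\end{multline*}
\end{theorem}

\end{document}
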